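\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\OR}{\overline{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[Ordered Ramsey numbers of non-crossing graphs]{On off-diagonal ordered Ramsey numbers of non-crossing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an ordered graph $\cG$, let $\OR(\cG,\cK_t)$ be the least $N$ such that every red-blue coloring of the pairs of $\{1,\dots,N\}$ has a blue order-preserving copy of $\cG$ or a red clique of size $t$.

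We show that every non-crossing matching $\cM$ on $n$ vertices satisfies $\OR(\cM,\cK_3)=O(n\log n(\log\log n)^2)$.
This improves the bound $O(n^{1+\varepsilon})$ of Rohatgi.
We also prove $\OR(\cM,\cK_t)\le n(\lceil\log n\rceil+1)^{2t-4}$ for every $t\ge2$.

Further, we show that a connected non-crossing ordered graph is Ramsey good if and only if it is a monotone caterpillar.
This confirms, for non-crossing graphs, a characterization proposed by Balko and Poljak.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ordered graph} is a graph whose vertices are linearly ordered.
We usually identify its vertex set with $[n]=\{1,\dots,n\}$.
A \emph{copy} of one ordered graph in another is the image of an order-preserving injection that sends edges to edges.
We say that $\cG$ is \emph{$\cT$-free} if it has no copy of $\cT$.
We write $|\cG|$ for the number of vertices of $\cG$, $\alpha(\cG)$ for its independence number, and $\cK_N$ for the complete ordered graph on $[N]$.

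By a \emph{coloring} we mean an assignment of the colors red and blue to the edges of a complete ordered graph.
The \emph{off-diagonal ordered Ramsey number} $\OR(\cG,\cK_t)$ is the least $N$ for which every coloring of $\cK_N$ has a blue copy of $\cG$ or a red copy of $\cK_t$.
The systematic study of ordered Ramsey numbers began with the papers of Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and of Conlon, Fox, Lee, and Sudakov~\cite{cfls}.

Two edges $\{a,c\}$ and $\{b,d\}$ \emph{cross} if $a<b<c<d$, and an ordered graph without such a pair is \emph{non-crossing}.
A \emph{matching} is an ordered graph of maximum degree at most one; in particular, it may have isolated vertices.
Logarithms are binary.

\section{Previous results}

In the unordered setting, the Ramsey number of a tree versus a clique is known exactly.
Chv\'atal~\cite{chvatal} showed that it equals $(k-1)(t-1)+1$ for every tree on $k$ vertices and the clique on $t$ vertices.
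In particular, every forest has a linear Ramsey number versus a fixed clique.
Both statements fail for ordered graphs, and one would like to know for which orderings they survive.

Conlon et al.~\cite{cfls} found matchings $\cM$ on $n$ vertices with $\OR(\cM,\cK_3)=\Omega((n/\log n)^{4/3})$.
Rohatgi~\cite{rohatgi} proved that non-crossing matchings, which he calls parenthesis matchings, behave much better.

\begin{theorem}[\cite{rohatgi}]
\label{thm-rohatgi}
For every $\varepsilon>0$, every non-crossing matching $\cM$ on $n$ vertices satisfies $\OR(\cM,\cK_3)=O_\varepsilon(n^{1+\varepsilon})$.
\end{theorem}

His work leaves the following question open.

\begin{problem}
\label{prob-linear}
What is the order of the largest value of $\OR(\cM,\cK_3)$ over non-crossing matchings $\cM$ on $n$ vertices? Is it linear in $n$?
\end{problem}

We now turn to Chv\'atal's formula.
A connected ordered graph $\cT$ on $k$ vertices is \emph{good} if $\OR(\cT,\cK_t)=(k-1)(t-1)+1$ for every $t$.
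The right side is always a lower bound, as one sees by taking $t-1$ disjoint blue cliques of size $k-1$.

A vertex $v$ of $\cT$ is a \emph{cut point} if there is no edge $\{a,b\}$ with $a<v<b$.
The first and the last vertex are always cut points.
A \emph{segment} of $\cT$ is the subgraph induced by two consecutive cut points and the vertices between them; see~\cite{aru}.
Every edge lies in exactly one segment, so the segments of a connected ordered graph are connected.
A \emph{one-sided star} is a star whose center is its first or its last vertex.
A connected ordered graph is a \emph{monotone caterpillar} if all its segments are one-sided stars.

\begin{theorem}[\cite{bp}]
\label{thm-bp}
Every monotone caterpillar is good.
\end{theorem}

On the basis of a computer search among small graphs, Balko and Poljak~\cite{bp} suggested that the converse holds as well.

\begin{problem}[\cite{bp}]
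\label{prob-good}
Is every good ordered graph a monotone caterpillar?
\end{problem}

Two lines of work are close to Problem~\ref{prob-good}.
Axenovich, Rollin, and Ueckerdt~\cite{aru} studied the chromatic number of $\cT$-free ordered graphs.
Gishboliner, Kravtsov, and Li~\cite{gkl} recently studied the ordered trees $\cT$ for which $\OR(\cT,\cK_t)$ is linear in $t$, a property that every good tree has.

\section{Our results}

We do not solve either problem in full.
For Problem~\ref{prob-linear}, we reduce the gap to a factor of $(\log n)^{1+o(1)}$.
For Problem~\ref{prob-good}, we give a complete answer for non-crossing graphs.

Our first result strengthens Theorem~\ref{thm-rohatgi}.

\begin{theorem}
\label{thm-triangle}
Every non-crossing matching $\cM$ on $n$ vertices satisfies
\[\OR(\cM,\cK_3)=O\bigl(n\log n\,(\log\log n)^2\bigr).\]
\end{theorem}

The loss remains polylogarithmic for every fixed clique.

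\begin{theorem}
\label{thm-clique}
For every integer $t\ge2$, every non-crossing matching $\cM$ on $n$ vertices satisfies
\[\OR(\cM,\cK_t)\le n\,(\lceil\log n\rceil+1)^{2t-4}.\]
\end{theorem}

We know of no superlinear lower bound for any fixed $t$.

Our last result gives a necessary condition for goodness.

\begin{theorem}
\label{thm-good}
Let $\cS$ be a segment of a good ordered graph.
If the first and the last vertex of $\cS$ are adjacent, then $\cS$ is a one-sided star.
\end{theorem}

The ends of a connected non-crossing segment on $[k]$ are always adjacent.
Indeed, let $j$ be the largest neighbor of the vertex $1$.
If $j<k$, then there is an edge $\{a,b\}$ with $a<j<b$.
The choice of $j$ gives $a>1$, so this edge crosses $\{1,j\}$.
Theorems~\ref{thm-bp} and~\ref{thm-good} thus have the following consequence.

\begin{corollary}
A connected non-crossing ordered graph is good if and only if it is a monotone caterpillar.
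\end{corollary}

What remains of Problem~\ref{prob-good} is to decide whether a good graph can have a segment with non-adjacent ends.

\section{Non-crossing matchings versus cliques}
\label{sec-cliques}

In this section we prove Theorem~\ref{thm-clique}.
Like Rohatgi~\cite{rohatgi}, we first embed a family of nested edges and then fill the gaps between their endpoints by induction.
The main point is Lemma~\ref{lem-chain}, which bounds the room lost in the first step by about twice the square root of the number of red edges, whatever the sizes of the gaps are.

The \emph{span} of an edge $\{i,j\}$ with $i<j$ is $j-i+1$.
An \emph{$h$-matching} is a non-crossing matching in which every edge has span at most $2^h$.
An \emph{interval} is a set of consecutive vertices.
For integers $h\ge0$ and $\lambda\ge1$, a coloring is \emph{$(h,\lambda)$-rich} if, for every $m$, every interval with $\lambda m$ vertices contains a blue copy of every $h$-matching on $m$ vertices.
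This property persists when $\lambda$ is increased.
A $0$-matching has no edges, so every coloring is $(0,1)$-rich.

A non-crossing matching is \emph{irreducible} if it is a single vertex or if its first and last vertex are adjacent.
Every $h$-matching is a concatenation of irreducible $h$-matchings, each with at most $2^h$ vertices, and these can be embedded into consecutive intervals.
It therefore suffices to verify richness for irreducible $h$-matchings.

Let $h\ge1$ and let $\cM$ be an irreducible $h$-matching on $[m]$.
An edge of $\cM$ is \emph{long} if its span exceeds $2^{h-1}$.
Since $m\le2^h$ and $\cM$ is non-crossing, any two long edges are nested.
We denote the long edges by $\{l_1,r_1\},\dots,\{l_k,r_k\}$, where
\[l_1<\dots<l_k<r_k<\dots<r_1.\]
If $k\ge1$, then $l_1=1$ and $r_1=m$.

Dense ordered graphs are known to contain large nested matchings; see, for example,~\cite{bjv}.
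The next lemma is a variant of this fact in which room is reserved between the edges.

\begin{lemma}
\label{lem-chain}
Let $\cM$ be as above and let $w\ge0$ be an integer.
Suppose that a coloring of $\cK_{\lambda m+2w}$ is $(h-1,\lambda)$-rich and has no blue copy of $\cM$.
Then there are at least $(w+1)^2$ distinct red edges of the form
\[e_i(u,v)=\{\lambda l_i+u,\ \lambda r_i+2w-v\},\qquad i\in[k],\quad u,v\in\{0,\dots,w\}.\]
\end{lemma}

\begin{proof}
We have $k\ge1$, as otherwise richness gives a blue copy of $\cM$.
Order the pairs $(u,v)\in\{0,\dots,w\}^2$ coordinatewise.
A non-decreasing sequence $(u_1,v_1),\dots,(u_j,v_j)$ of such pairs, with $0\le j\le k$, is \emph{feasible} if $e_i(u_i,v_i)$ is blue for all $i\in[j]$.

Suppose that there is a feasible sequence of length $k$.
Map $l_i$ to $\lambda l_i+u_i$ and $r_i$ to $\lambda r_i+2w-v_i$.
Since
\[u_1\le\dots\le u_k\le w\le 2w-v_k\le\dots\le2w-v_1,\]
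the images of two consecutive endpoints $p<p'$ of long edges appear in the right order and are at distance at least $\lambda(p'-p)$.
Thus at least $\lambda(p'-p-1)$ vertices lie strictly between them.
An edge of $\cM$ that is not long neither crosses nor encloses a long edge, so it lies between two consecutive endpoints of long edges.
The vertices strictly between $p$ and $p'$ induce an $(h-1)$-matching, and richness provides a blue copy of it in the corresponding gap.
Together these copies and the long edges form a blue copy of $\cM$, a contradiction.

Let $\varphi(u,v)$ be the largest length of a feasible sequence all of whose terms are at most $(u,v)$.
The function $\varphi$ is non-decreasing, and we have just seen that it is smaller than $k$.
The edge $e_{\varphi(u,v)+1}(u,v)$ is red, since otherwise we could append $(u,v)$ to a longest sequence.

It remains to show that these $(w+1)^2$ red edges are distinct.
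Let $i=\varphi(u,v)+1$ and $j=\varphi(u',v')+1$, and suppose that $e_i(u,v)=e_j(u',v')$.
If $i<j$, then $l_i<l_j$ and $r_i>r_j$, which forces $u>u'$ and $v>v'$.
The monotonicity of $\varphi$ then gives $i\ge j$, which is impossible.
The case $j<i$ is symmetric.
Hence $i=j$, and so $(u,v)=(u',v')$.
\end{proof}

Combining Lemma~\ref{lem-chain} with a bound on the red degrees gives the induction step.

\begin{lemma}
\label{lem-step}
Let $a,h,\mu$ be positive integers and consider an $(h-1,a^2\mu)$-rich coloring.
Suppose that, for every $m$, any $\mu m$ red neighbors of a single vertex contain a blue copy of every $h$-matching on $m$ vertices.
Then the coloring is $(h,(a+1)^2\mu)$-rich.
\end{lemma}

\begin{proof}
Suppose that an interval $I$ with $(a+1)^2\mu m$ vertices has no blue copy of an irreducible $h$-matching $\cM$ on $m$ vertices.
Every vertex then has fewer than $\mu m$ red neighbors in $I$.
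Hence $I$ contains fewer than $(a+1)^2\mu^2m^2/2$ red edges.

Set $\lambda=a^2\mu$ and $w=\lfloor(a+1/2)\mu m\rfloor$, so that $\lambda m+2w\le|I|$.
By Lemma~\ref{lem-chain}, the number of red edges in $I$ is at least
\[(w+1)^2>(a+1/2)^2\mu^2m^2\ge\frac{(a+1)^2\mu^2m^2}{2},\]
where the last inequality uses $a\ge1$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-clique}]
We show by induction on $t+h$ that every coloring with no red $\cK_t$ is $(h,(h+1)^{2t-4})$-rich.
The theorem then follows by taking $h=\lceil\log n\rceil$.

The claim is clear if $t=2$ or $h=0$.
Otherwise set $\mu=(h+1)^{2t-6}$.
By induction the coloring is $(h-1,h^{2t-4})$-rich, and thus also $(h-1,h^2\mu)$-rich.
A set of red neighbors of one vertex contains no red $\cK_{t-1}$, so the coloring induced on it is $(h,\mu)$-rich, again by induction.
Lemma~\ref{lem-step} with $a=h$ completes the step.
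\end{proof}

\section{A sharper bound for triangles}

Here we prove Theorem~\ref{thm-triangle}.
The red edges supplied by Lemma~\ref{lem-chain} are concentrated on few pairs of intervals.
We use this to find a short sequence of blue cliques of large total size, and we embed the matching into their union.
Throughout the section we use the fact that, in a coloring with no red triangle, the red neighbors of a vertex form a blue clique.
In particular, the second assumption of Lemma~\ref{lem-step} holds with $\mu=1$.

For a positive integer $q$, set $L(q)=(\lceil\log q\rceil+3)^2+1$.

\begin{lemma}
\label{lem-fewCliques}
Consider a coloring with no red triangle.
Let $S_1,\dots,S_q$ be blue cliques, possibly empty, that lie in pairwise disjoint intervals.
If $|S_1|+\dots+|S_q|\ge L(q)m$, then there is a blue copy of every non-crossing matching on $m$ vertices.
\end{lemma}

\begin{proof}
Set $b=\lceil m/q\rceil$ and $g=\lfloor\log b\rfloor$.
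Cut every $S_j$ from left to right into \emph{blocks} of exactly $b$ vertices and discard the remainder.
At most $q(b-1)<m$ vertices are discarded.
We restrict the coloring to the union of the blocks, which has at least $(L(q)-1)m$ vertices.

In the restricted coloring, every block is an interval.
For $s\le b$, an interval with $2s$ vertices contains a whole block or meets at most two blocks, so it contains a blue clique of size $s$.
An irreducible $g$-matching has at most $b$ vertices, and therefore the restricted coloring is $(g,4)$-rich.
Applying Lemma~\ref{lem-step} repeatedly with $\mu=1$, we see that it is $(g+j,(j+2)^2)$-rich for every $j\ge0$.

Take $j=\lceil\log q\rceil+1$.
Then $(j+2)^2=L(q)-1$ and $m\le qb\le2^{g+j}$.
Every non-crossing matching on $m$ vertices is thus a $(g+j)$-matching, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-triangle}]
Set $H=\lceil\log n\rceil$, $q=2H+1$, and $c=8L(q)$.
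We prove by induction on $h$ that every coloring with no red triangle is $(h,1+2ch)$-rich for $0\le h\le H$.
This gives $\OR(\cM,\cK_3)\le(1+2cH)n$, which suffices because $c=O((\log\log n)^2)$.

The case $h=0$ is trivial, so let $h\ge1$.
Suppose that an interval with $(1+2ch)m$ vertices has no blue copy of some irreducible $h$-matching on $m$ vertices.
Set $\lambda=1+2c(h-1)$ and $w=cm$, and identify the interval with $[\lambda m+2w]$.
For $j\ge1$, let $J_j$ be the set of its vertices $x$ with $(j-1)w<x\le jw$, and let $\beta_j$ be the size of a largest blue clique in $J_j$.
Note that $J_j$ is empty for $j>q$.

By the induction hypothesis, Lemma~\ref{lem-chain} applies and gives more than $w^2$ red edges $e_i(u,v)$.
Define $a_i$ and $b_i$ by $\lambda l_i\in J_{a_i}$ and $\lambda r_i+w\in J_{b_i}$.
The left endpoint of $e_i(u,v)$ lies in $J_{a_i+\delta}$ and the right one in $J_{b_i+\delta'}$ for some $\delta,\delta'\in\{0,1\}$.
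Fix $\delta$ and $\delta'$ that occur for at least $w^2/4$ of these edges.

List the distinct pairs $(a_i+\delta,b_i+\delta')$ in the order of increasing $i$.
Their first coordinates are non-decreasing and their second coordinates are non-increasing.
So every pair has a coordinate whose value has not appeared in the same position earlier in the list, and we \emph{charge} the pair to one such value.
Every integer is charged at most twice.

For a pair $(a,b)$, each vertex of $J_a$ has at most $\beta_b$ red neighbors in $J_b$, and each vertex of $J_b$ has at most $\beta_a$ red neighbors in $J_a$.
The number of red edges with the left endpoint in $J_a$ and the right endpoint in $J_b$ is therefore at most $w\min\{\beta_a,\beta_b\}$.
Summing over the list, we obtain
\[\frac{w^2}{4}\le2w(\beta_1+\dots+\beta_q).\]
Hence $\beta_1+\dots+\beta_q\ge w/8=L(q)m$.
Lemma~\ref{lem-fewCliques} now yields a blue copy of our matching inside the interval, a contradiction.
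\end{proof}

\section{Ramsey goodness}

In this section we prove Theorem~\ref{thm-good}.
A \emph{witness} for a connected ordered graph $\cT$ is a $\cT$-free ordered graph $\cG$ with
\[|\cG|>(|\cT|-1)\,\alpha(\cG).\]
If $\cT$ has a witness $\cG$, then $\cT$ is not good.
To see this, color the edges of $\cG$ blue and all other pairs red, and take $t=\alpha(\cG)+1$.
We first show that it suffices to find a witness for one segment.

\begin{lemma}
\label{lem-segment}
If a segment of a connected ordered graph $\cT$ has a witness, then so does $\cT$.
\end{lemma}

\begin{proof}
Let the segment $\cS$ have the vertices $p+1,\dots,p+s$, and let $p'=|\cT|-p-s$.
Let $\cG_0$ be a witness for $\cS$ and set $m=\alpha(\cG_0)$.
We form $\cG$ from three parts placed from left to right: $m$ disjoint cliques of size $p$, the graph $\cG_0$, and $m$ disjoint cliques of size $p'$.
We add all edges between different parts.
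Then $\alpha(\cG)=m$ and $|\cG|>(p+s-1+p')m=(|\cT|-1)m$.

Suppose that $\cG$ has a copy of $\cT$.
Since $p+1$ is a cut point, the first $p+1$ vertices of $\cT$ induce a connected graph.
They cannot all lie in the left part, whose components have only $p$ vertices.
Hence the vertex $p+1$ is not mapped to the left part.
By symmetry, $p+s$ is not mapped to the right part.
This gives a copy of $\cS$ in $\cG_0$, which is impossible.
\end{proof}

We need three families of witnesses.
The graphs in the first two come from the classical construction of Haj\'os~\cite{hajos}, and our task is to order them suitably.
Ordered graphs of this kind were used in~\cite{aru} to obtain lower bounds on the chromatic number.

In the next two lemmas, $\cS$ is an ordered tree on $[k]$ that contains the edge $\{1,k\}$.
Deleting this edge leaves two components, whose vertex sets we denote by $U\ni1$ and $W\ni k$.

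\begin{lemma}
\label{lem-necklace}
If some vertex of $W$ precedes some vertex of $U$, then $\cS$ has a witness.
\end{lemma}

\begin{proof}
Set $m=2k$ and $x_j=j(k-1)+1$ for $0\le j\le m$.
We define $\cG$ on the vertex set $[x_m]$.
For every $j\in[m]$, join all pairs in the interval $\{x_{j-1},\dots,x_j\}$ except the pair $\{x_{j-1},x_j\}$.
Then add the edge $\{x_0,x_m\}$.

The vertex set is the union of $\{x_0\}$ and the $m$ cliques $\{x_{j-1}+1,\dots,x_j\}$.
An independent set of size $m+1$ would contain $x_0$ and one vertex from each of these cliques.
It would then have to contain $x_1,\dots,x_m$ in turn, but $x_m$ is adjacent to $x_0$.
Thus $\alpha(\cG)\le m$, while $|\cG|=(k-1)m+1$.

Consider a copy of $\cS$ in $\cG$.
The edge $\{1,k\}$ has span $k$, and the only edge of $\cG$ with span at least $k$ is $\{x_0,x_m\}$.
So $1$ is mapped to $x_0$ and $k$ is mapped to $x_m$.
The endpoints of every other edge of $\cG$ differ by less than $k-1$.
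Since $U$ and $W$ induce connected graphs with fewer than $k$ vertices, the image of $U$ lies to the left of $x_k$ and the image of $W$ lies to the right of $x_k$.
This contradicts the assumption.
\end{proof}

\begin{lemma}
\label{lem-leaf}
If $|U|=1$ or $|W|=1$, and $\cS$ is not a one-sided star, then $\cS$ has a witness.
\end{lemma}

\begin{proof}
After reversing the order if necessary, we may assume that $U=\{1\}$.
As $\cS$ is not the star centered at $k$, some vertex $p$ with $2\le p\le k-1$ is not a leaf attached to $k$.

Take disjoint cliques $A$ and $B$ of size $k-1$ and choose $a\in A$ and $b\in B$.
Add the edge $\{a,b\}$ and a new vertex $z$ adjacent to all vertices of $(A\cup B)\setminus\{a,b\}$.
The resulting graph has $2k-1$ vertices.
Its independence number is $2$, because an independent triple would have to be $\{z,a,b\}$.
We order it as follows.
The vertex $z$ comes first, then the set $B\setminus\{b\}$, and then the set $A\cup\{b\}$, in which $b$ is the $p$th vertex and $a$ is the last one.

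Suppose that this ordered graph has a copy of $\cS$.
Assume first that the copy uses $z$.
Then $z$ is the image of $1$, so the image of $k$ is neither $a$ nor $b$.
Since $a$ is the last vertex of the graph, the copy avoids $a$.
The vertices $2,\dots,k$ induce a connected subgraph of $\cS$, so they are all mapped into $A\setminus\{a\}$ or all into $B$.
The first set is too small.
In the second case they occupy the whole of $B$, and $k$ is mapped to $b$, a contradiction.

So the copy lies in $A\cup B$.
It is connected and has $k$ vertices, so it uses the edge $\{a,b\}$, and $a$ is the image of $k$.
The first vertex of the copy is adjacent to $a$ and therefore belongs to $A\cup\{b\}$.
It follows that the vertex set of the copy is exactly $A\cup\{b\}$, and that $b$ is the image of $p$.
The only neighbor of $b$ in this set is $a$.
Hence $p$ is a leaf attached to $k$, contrary to its choice.
\end{proof}

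Let $\cQ$ be the ordered path on $[4]$ with the edges $\{1,2\}$, $\{1,4\}$, and $\{3,4\}$.
Our third family consists of blow-ups of Burling graphs~\cite{burling}, with the weights found by Walczak~\cite{walczak}.
The next lemma implies that $\OR(\cQ,\cK_t)$ is superlinear in $t$.
This statement falls within the scope of~\cite{gkl}, and we include a proof without claiming it as new.

\begin{lemma}
\label{lem-burling}
For every positive integer $j$, there is a nonempty $\cQ$-free ordered graph $\cG$ with $|\cG|\ge\frac{j+1}{2}\alpha(\cG)$.
\end{lemma}

\begin{proof}
A \emph{left} or \emph{right neighbor} of a vertex is a neighbor that precedes or follows it, respectively.
An ordered graph is \emph{tidy} if, for every edge $\{x,y\}$ with $x<y$, every left neighbor of $y$ strictly precedes every right neighbor of $x$.
A tidy graph is $\cQ$-free.
A \emph{probe} is a nonempty set $P$ of vertices such that all right neighbors of vertices of $P$ are larger than $\max P$.

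We construct tidy graphs $\cG_j$, each with positive integer weights on its vertices and with a list of $p_j$ probes, such that
\begin{enumerate}[label=(\roman*)]
\item\label{item-total} the total weight is $(j+1)p_j/2$, and
\item\label{item-indep} the weight of every independent set is at most the number of listed probes that it meets.
\end{enumerate}
The graph $\cG_1$ is a single vertex of weight $1$, which forms the only probe.

To obtain $\cG_{j+1}$, start with an \emph{outer} copy of $\cG_j$ whose weights are multiplied by $p_j$.
For every listed probe $P$ of the outer copy, take a further copy $\cG_P$ of $\cG_j$ with the original weights.
For every listed probe $P'$ of $\cG_P$, add a vertex $y_{P,P'}$ of weight $1$ whose neighborhood is $P'$.
The vertices of $\cG_P$, followed by the vertices $y_{P,P'}$, form an interval $I_P$.
We insert $I_P$ after $\max P$ and before all later vertices of the outer copy.
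Intervals inserted at the same place are put one after another.
The new list consists of the $p_{j+1}=2p_j^2$ sets $P\cup P'$ and $P\cup\{y_{P,P'}\}$.

These sets are probes.
Indeed, the right neighbors of vertices of $P$ follow $I_P$, the right neighbors of vertices of $P'$ follow $\max P'$, and $y_{P,P'}$ has no right neighbor.
The graph $\cG_{j+1}$ is also tidy.
The outer vertices have no new neighbors, and the new neighbors of a vertex of $\cG_P$ follow all of $\cG_P$, so the condition persists for the old edges.
For an edge $\{x,y_{P,P'}\}$, it holds because $P'$ is still a probe.

The total weight is $2p_j\cdot(j+1)p_j/2+p_j^2=(j+2)p_{j+1}/2$, which is~\ref{item-total}.
To prove~\ref{item-indep}, let $X$ be an independent set.
For a listed outer probe $P$, let $n_P$ be the number of listed probes $P'$ of $\cG_P$ such that $X$ meets $P'$ or contains $y_{P,P'}$.
These two options exclude each other, so the weight of $X\cap I_P$ is at most $n_P$, and $n_P\le p_j$.
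The weight of $X$ in the outer copy is at most $p_j$ times the number of listed outer probes that $X$ meets.
Thus the weight of $X$ is at most
\[\sum_{P\colon P\cap X\ne\emptyset}2p_j+\sum_{P\colon P\cap X=\emptyset}n_P,\]
which is exactly the number of new probes that $X$ meets.

Finally, replace every vertex of $\cG_j$ by an independent interval whose size is the weight of the vertex, and replace every edge by a complete bipartite graph.
The resulting graph $\cG$ is tidy.
By~\ref{item-total} and~\ref{item-indep}, it satisfies $|\cG|=(j+1)p_j/2$ and $\alpha(\cG)\le p_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-good}]
Let $\cS$ be a segment of a connected ordered graph, with its vertex set identified with $[k]$.
Suppose that $\cS$ contains the edge $\{1,k\}$ and is not a one-sided star.
By Lemma~\ref{lem-segment}, it is enough to find a witness for $\cS$.

Erd\H{o}s~\cite{erdos} proved that, for every $k$, there is a graph $G$ of girth larger than $k$ with $|G|>k\alpha(G)$.
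If $\cS$ has a cycle, then any ordering of such a graph is a witness.
We may thus assume that $\cS$ is a tree, and we define $U$ and $W$ as above.

If some vertex of $W$ precedes a vertex of $U$, we apply Lemma~\ref{lem-necklace}.
If $|U|=1$ or $|W|=1$, we apply Lemma~\ref{lem-leaf}.
In the remaining case, the vertex $1$ has a neighbor $u\in U$, the vertex $k$ has a neighbor $u'\in W$, and $1<u<u'<k$.
These four vertices form a copy of $\cQ$ in $\cS$.
The graph from Lemma~\ref{lem-burling} with $j=2k$ is then a witness for $\cS$.
\end{proof}

\end{document}
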